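# Complete solution of the open XYZ chain with alternating or arbitrary spins and generic boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XYZ chain with arbitrary site spins, in particular the alternating chain, is solved for general integrable boundary terms. Under explicit conditions on the parameters, which allow the homogeneous chain, the space of states is the regular representation of an algebra defined by one truncated fusion relation per site. This gives all eigenvalues with their multiplicities and a nonzero eigenvector for each, and shows that every eigenspace is one-dimensional. Each eigenvalue obeys an inhomogeneous $T$-$Q$ relation with $2\sum_j s_j$ Bethe roots. The known relation for the alternating XXZ chain is its trigonometric limit.

*PACS:* 75.10.Pq, 02.30.Ik

## 1 Introduction

The eight-vertex model [1] contains the six-vertex model as a limit, and its higher-spin versions are obtained by fusion [2] or from the Sklyanin algebra [3]. Closed chains of this kind were treated by Takebe [4], and chains with alternating spins were introduced by de Vega and Woynarovich [5]. Open chains are built from solutions of the reflection equation [6, 7]. Their conventional Bethe Ansatz requires a constraint on the boundary parameters, both for the XXZ chain of spin $\frac12$ or higher [8, 9] and for the spin-$\frac12$ XYZ chain [10, 11].

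The off-diagonal Bethe Ansatz [12] removes this constraint by adding a term to the $T$-$Q$ relation. Cao, Yang, Shi and Wang [13] applied it to the alternating XXZ chain. They checked that their Ansatz satisfies certain necessary functional relations, but did not prove completeness or construct eigenvectors. For spin $\frac12$ and generic inhomogeneities, separation of variables gives the complete spectrum of the open XXZ [14] and XYZ [15, 16] chains. Bethe states are also known for the open spin-$s$ XXX chain [17]. Recently Qiao et al. [18] gave a relation with a single even $Q$-function for the open spin-$\frac12$ XYZ chain, and $Q$-systems were developed for the periodic spin-$\frac12$ XYZ chain [19]. To our knowledge, the open XYZ chain with higher or mixed spins has not been solved.

We solve it here for any sequence of spins. Theorem 1 determines the spectrum, the multiplicities and the eigenvectors, and applies directly at the homogeneous point. Theorem 2 gives a $T$-$Q$ relation obeyed by every eigenvalue, together with a converse. Theorem 3 treats constrained boundaries. The model of [13] is a limiting case, for which Theorem 1 remains valid.

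Several ingredients come from earlier work. Tridiagonal determinant conditions occur in the separation of variables for higher spins [20]. Generating the states by transfer matrices is due to Maillet and Niccoli [21], and identifying them with a Frobenius algebra to Mukhin, Tarasov and Varchenko [22]. Our link between these ideas is that cyclicity follows from the nonvanishing of one partition function, of the type computed by Tsuchiya and Filali [23].

Section 2 defines the model. Section 3 derives the operator identities and proves that they determine the spectrum. Section 4 contains the $T$-$Q$ relations and the XXZ limit, and Section 5 the conclusions. The partition function is evaluated in Appendices A and B.

## 2 Transfer matrices

### 2.1 The $R$-matrices, the $K$-matrices and fusion

Fix $\tau$ with ${\rm Im}\,\tau>0$ and put $\Gamma=\mathbb Z+\tau\mathbb Z$. Let $\vartheta_a(u)=\vartheta_a(u|\tau)$ be the Jacobi theta functions with quasi-periods $1,\tau$. We write $\sigma=\vartheta_1$ and $\sigma(x\pm y)=\sigma(x+y)\sigma(x-y)$.

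Let $\Theta_m$ be the space of even entire functions with
$$f(u+1)=f(u),\qquad f(u+\tau)=e^{-2\pi i m(2u+\tau)}f(u).$$
It has dimension $m+1$, and its elements are the multiples of products $\prod_{i=1}^m\sigma(u\pm\lambda_i)$.

The chain has $L$ sites with spins $s_j\in\{\frac12,1,\frac32,\dots\}$, and $n=2\sum_j s_j$. The crossing parameter satisfies throughout
$$k\eta\notin\Gamma\quad\text{for }1\le k\le 2\max_j s_j+1. \tag{2.1}$$

Put $(g_a)=(1,\sigma^z,i\sigma^y,\sigma^x)$ and $(\epsilon_a)=(1,1,-1,1)$. The eight-vertex matrix
$$R(u)=\frac{\sigma(\eta)}2\sum_{a=1}^4\epsilon_a\frac{\vartheta_a(u+\eta/2)}{\vartheta_a(\eta/2)}\,g_a\otimes g_a \tag{2.2}$$
is symmetric, commutes with the permutation $P$, and solves the quantum Yang–Baxter equation (QYBE). It obeys
$$\begin{gathered}
R(0)=\sigma(\eta)P,\qquad R(-\eta)=\sigma(\eta)(P-1),\\
R(u)R(-u)=\sigma(\eta\pm u),\qquad R(u)^{t_2}=-\sigma_2^yR(-u-\eta)\sigma^y_2,\\
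R(u+1)=-\sigma^z_1R(u)\sigma^z_1,\qquad R(u+\tau)=-e^{-i\pi(2u+\eta+\tau)}\sigma^x_1R(u)\sigma^x_1 .
\end{gathered}\tag{2.3}$$

Up to normalization, the general solution of the reflection equation is [7, 11, 16]
$$K(u|\alpha_1,\alpha_2,\alpha_3)=\frac{\sigma(2u)}2\sum_{a=1}^4\epsilon_a\frac{\vartheta_a(\alpha_1)\vartheta_a(\alpha_2)\vartheta_a(\alpha_3)}{\vartheta_a(u)}\,g_a . \tag{2.4}$$
It satisfies
$$\begin{gathered}
K(0)=\prod_k\sigma(\alpha_k),\qquad K(u)K(-u)=\prod_k\sigma(\alpha_k\pm u),\\
K(u+1)=-\sigma^zK(u)\sigma^z,\qquad K(u+\tau)=-e^{-3i\pi(2u+\tau)}\sigma^xK(u)\sigma^x .
\end{gathered}\tag{2.5}$$
We set $K^-(u)=K(u-\frac\eta2|\alpha_1,\alpha_2,\alpha_3)$ and $K^+(u)=K(u+\frac\eta2|\alpha_4,\alpha_5,\alpha_6)$.

Let $V_s\subset(\mathbb C^2)^{\otimes 2s}$ be the symmetric tensors. The fused form of the spin-$s$ $L$-operator is
$$R^{(s)}(u)=\frac{R_{0,2s}(u-s\eta)\cdots R_{0,1}(u+(s-1)\eta)\big|_{\mathbb C^2\otimes V_s}}{\prod_{k=1-s}^{s-1}\sigma(u+k\eta)} . \tag{2.6}$$
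By the QYBE, the product preserves the common kernel $V_s$ of the matrices $R_{i,i+1}(-\eta)$. At each zero of the denominator it contains the factor $R_{0,i+1}(-\eta)R_{0,i}(0)=\sigma(\eta)P_{0i}R_{i,i+1}(-\eta)$, and so vanishes on $V_s$. Hence $R^{(s)}$ is entire.

### 2.2 Open chains with arbitrary spins

On $\mathcal H=V_{s_1}\otimes\cdots\otimes V_{s_L}$ the transfer matrix is
$$t(u)={\rm tr}_0\,K_0^+(u)\,R^{(s_L)}_{0L}(u-\theta_L)\cdots R^{(s_1)}_{01}(u-\theta_1)\,K^-_0(u)\,R^{(s_1)}_{01}(u+\theta_1)\cdots R^{(s_L)}_{0L}(u+\theta_L). \tag{2.7}$$
The alternating chain has $L=2N$ and spins $s,s',s,s',\dots$. A chain is homogeneous if all $\theta_j=0$. Define
$$\begin{gathered}
A(u)=\frac{\sigma(2u+\eta)}{\sigma(2u)}\prod_{k=1}^6\sigma(u-\tfrac\eta2+\alpha_k)\prod_{j=1}^L\sigma(u+s_j\eta\pm\theta_j),\\
e(u)=\sigma(2u\pm\eta)\in\Theta_4,\qquad \chi=\sum_{k=1}^6\alpha_k+(n-1)\eta .
\end{gathered}\tag{2.8}$$

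We also use an auxiliary chain of $n$ spins $\frac12$. Its inhomogeneities $\xi_1,\dots,\xi_n$ are the numbers $\theta_j+m\eta$, $m=\frac12-s_j,\dots,s_j-\frac12$, listed site by site with increasing $m$. Marking its quantities by a bar, we have
$$\bar t(u)|_{\mathcal H}=G(u)t(u),\qquad \bar A(u)=G(u)A(u),\qquad G(u)=\prod_{j}\prod_{k=1-s_j}^{s_j-1}\sigma(u+k\eta\pm\theta_j). \tag{2.9}$$

For spin $\frac12$ the following facts are known; see [6, 12] and [16, Proposition 3.1]. The matrices $\bar t(u)$ commute, their entries lie in $\Theta_{n+3}$, and for generic $\xi_i$
$$\bar t(\xi_i+\tfrac\eta2)\,\bar t(\xi_i-\tfrac\eta2)=\bar A(\xi_i+\tfrac\eta2)\,\bar A(\tfrac\eta2-\xi_i). \tag{2.10}$$
Moreover $\bar t$ is an explicit scalar at the zeros of $e$. There $K^-$ is proportional to one $g_a$, and the two rows of $R$-matrices cancel by (2.3).

By (2.9), the matrices $t(u)$ therefore commute and have entries in $\Theta_{L+3}$. In our normalization the scalar values are
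$$t(\omega+\tfrac\eta2)=e^{i\pi q\chi}A(\omega+\tfrac\eta2),\qquad \omega=\tfrac12(r+q\tau),\quad r,q\in\mathbb Z. \tag{2.11}$$

Let $\mathcal E$ be the affine space of functions in $\Theta_{L+3}$ that take these values. Choose $\Lambda_0\in\mathcal E$ and a basis $b_1,\dots,b_L$ of $\Theta_{L-1}$. The elements of $\mathcal E$ and the transfer matrix can then be written as
$$\Lambda=\Lambda_0+eY,\quad Y=\sum_i y_ib_i,\qquad t(u)=\Lambda_0(u)+e(u)\sum_i\hat y_i\,b_i(u), \tag{2.12}$$
with numbers $y_i$ and commuting operators $\hat y_i$. An eigenvalue will always mean a joint eigenvalue $\Lambda\in\mathcal E$ of the family $t(u)$.

## 3 Fusion hierarchy and its truncation

### 3.1 Operator identities

For $l=\frac12,1,\dots$ put $W_l(u)=\{u+k\eta:\ k=\frac12-l,\dots,l-\frac12\}$. Consider the tridiagonal matrix indexed by $x\in W_l(u)$ whose row $x$ has the entries
$$-A(x),\quad t(x),\quad -A(-x)\qquad\text{in the columns}\qquad x-\eta,\quad x,\quad x+\eta .$$
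Let $t^{(l)}(u)$ be its determinant, and $t^{(0)}=1$. Expansion gives the fusion hierarchy
$$t(u)\,t^{(l-\frac12)}(u-l\eta)=t^{(l)}(u-(l-\tfrac12)\eta)+\delta(u)\,t^{(l-1)}(u-(l+\tfrac12)\eta),\qquad \delta(u)=A(u)A(\eta-u). \tag{3.1}$$
The function $t^{(l)}$ is even and has the quasi-periodicity of $\prod_{x\in W_l(u)}t(x)$.

We call the $2L$ sets $\pm S_j$, with $S_j=W_{s_j+\frac12}(\theta_j)$, the *strings*, and view them in $\mathbb C/\Gamma$. On each string, $A(x)$ vanishes at the lowest point and $A(-x)$ at the highest. If $W_l(u)$ contains a string, the rows of that string therefore have no entries outside their own block. The determinant of the block is then a factor of $t^{(l)}(u)$.

We claim that, for generic $\theta$,
$$t^{(s_j+\frac12)}(\theta_j)=0,\qquad j=1,\dots,L. \tag{3.2}$$

First note a *counting rule*, valid for any sequence of spins for which (3.2) is known. Let $\theta$ be arbitrary and let $W_l(u_0)$ contain $\mu$ strings. After a small generic change of $\theta$, the block property gives $\mu$ distinct zeros of $t^{(l)}$ near $u_0$. By Hurwitz's theorem, $t^{(l)}$ vanishes at $u_0$ to order at least $\mu$, provided it is jointly holomorphic there in $u$ and $\theta$. The same applies to its quotient by a function independent of $\theta$.

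For spin $\frac12$, (3.2) is (2.10). Apply the rule to the auxiliary chain, with $\theta$ generic. The set $S_j$ contains $2s_j$ of its strings $\{\xi_i-\frac\eta2,\xi_i+\frac\eta2\}$, so $\bar t^{(s_j+\frac12)}$ vanishes at $\theta_j$ to order at least $2s_j$. On $\mathcal H$ it equals
$$t^{(s_j+\frac12)}(u)\prod_{k=-s_j}^{s_j}G(u+k\eta),$$
and the scalar factor vanishes only to order $2s_j-1$. This proves (3.2).

To allow coinciding inhomogeneities, we use the following condition.

**(I)** Any two of the $2L$ strings and the four pairs $\{\omega-\frac\eta2,\omega+\frac\eta2\}$, $\omega\in\frac12\Gamma/\Gamma$, are nested or disjoint.

It holds for generic $\theta$. It also holds for the homogeneous alternating chain whenever $k\eta\notin\Gamma$ for $1\le k\le2(s+s')$, so that only finitely many $\eta$ modulo $\Gamma$ are excluded, whatever the length.

Let $\mu_j$ be the number of pairs $(i,\pm)$ with $\pm S_i\subset S_j$.

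**Proposition 1.** *Under (I),*
$$D_j(u):=\frac{t^{(s_j+\frac12)}(u)}{\prod_{k=-s_j}^{s_j}e(u+k\eta)}=O\big((u-\theta_j)^{\mu_j}\big). \tag{3.3}$$

*Proof.* By the counting rule, it suffices to show that $D_j$ is holomorphic at this point for all nearby inhomogeneities. This is clear if $S_j$ avoids $\frac12\Gamma$ and the zeros of $e$. Otherwise (I) gives $S_j=-S_j$, so $\theta_j=\omega\in\frac12\Gamma$.

If $s_j$ is an integer, the denominator is nonzero at $\omega$, and only one row of the determinant has a pole, which is simple.

If $s_j$ is a half-integer, the denominator has a double zero and the numerator is regular. The rows $\omega\pm\frac\eta2$ form a block, because of the factor $\sigma(2u+\eta)$ in $A$. This block is singular by (2.11) and the evenness of $t$.

In both cases $D_j$ has at most a simple pole. But $D_j(u)/\prod_k\sigma(u+k\eta)^{2L-2}$ is even and elliptic, so each entry of $D_j$ has even order at $\omega$. Hence there is no pole. $\square$

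### 3.2 Functional relations and completeness

We select $L$ of the conditions (3.3). Write $i\prec j$ if $s_i<s_j$, or if $s_i=s_j$ and $i<j$. Let $\nu_j<\mu_j$ be the number of pairs $(i,\pm)$ with $i\prec j$ and $\pm S_i\subset S_j$. Replace $t$ by $\Lambda=\Lambda_0+eY$ in $D_j$, and define
$$E_j(y)=\text{the coefficient of }(u-\theta_j)^{\nu_j}\text{ in }D_j(u). \tag{3.4}$$
This is a polynomial in $y_1,\dots,y_L$, and $E_j(\hat y)=0$ by Proposition 1. Its leading form $E_j^{\rm top}$, of degree $2s_j+1$, is the same coefficient in $\prod_{k=-s_j}^{s_j}Y(u+k\eta)$.

**Lemma 1.** *Under (I), the forms $E_j^{\rm top}$ have no common zero $y\ne0$.*

*Proof.* Suppose that $Y\neq0$ is a common zero. Let $z_j$ be the number of zeros of $Y$ on $S_j$, with multiplicity. We show by induction along $\prec$ that $z_j$ is at least the number of pairs $(i,\pm)$ with $i\preceq j$ and $\pm S_i\subset S_j$.

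The maximal sets among the $\pm S_i\subset S_j$ with $i\prec j$ are disjoint. Apply the induction hypothesis to each of them, using the last index $i\prec j$ that represents it. Since $Y$ is even, this gives $z_j\ge\nu_j$.

The product $\prod_kY(u+k\eta)$ has order $z_j$ at $\theta_j$, so $E_j^{\rm top}=0$ gives $z_j\ge\nu_j+1$. If $S_j=-S_j$, both $z_j$ and $\nu_j$ are even, and $z_j\ge\nu_j+2$. This completes the induction.

Summing over the maximal strings, $Y$ has at least $2L$ zeros. A nonzero element of $\Theta_{L-1}$ has only $2L-2$. $\square$

We use Macaulay's theorem in the following form [24]. Suppose that $L$ forms of degrees $d_j$ in $L$ variables have only the trivial common zero. Then they are a regular sequence, and the graded quotient by them has dimension $\prod d_j$. Its highest degree is $\sum(d_j-1)$, and the part of that degree is spanned by the Jacobian. Multiplication pairs complementary degrees perfectly.

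Here $\sum(d_j-1)=n$. Since the leading forms are a regular sequence, their quotient is the associated graded ring of
$$\mathcal A=\mathbb C[y_1,\dots,y_L]/(E_1,\dots,E_L).$$
In particular $\dim\mathcal A=\prod_j(2s_j+1)=\dim\mathcal H$.

It remains to show that $\mathcal A$ acts faithfully. Put $x_0=\alpha_1+\alpha_2+\alpha_3$ and
$$v(x)=\begin{pmatrix}\vartheta_2(x|2\tau)\\ \vartheta_3(x|2\tau)\end{pmatrix},\qquad \tilde v(x)=\big(\vartheta_3(x|2\tau),\,-\vartheta_2(x|2\tau)\big),$$
$$|\Omega\rangle=\bigotimes_{i=1}^n v(x_0+\xi_i-(i-1)\eta),\qquad \langle\Omega'|=\bigotimes_{i=1}^n\tilde v(x_0+\xi_i+(i-1)\eta). \tag{3.5}$$
The factors of $|\Omega\rangle$ within one site coincide, so $|\Omega\rangle\in\mathcal H$. The condition on the boundaries is the following.

**(II)** One has $\alpha_k+\xi_i\notin\Gamma$ for $k=1,2,3$ and all $i$. For $0\le m<n$ and every choice of signs with an even number of minus signs,
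$$x_0\pm\alpha_4\pm\alpha_5\pm\alpha_6+(2m+1-n)\eta\notin2\Gamma .$$

Reversing two of $\alpha_1,\alpha_2,\alpha_3$ does not change $K^-$. It is therefore enough that (II) hold for one of four parametrizations.

**Proposition 2.** *The function $\langle\Omega'|t(u_1)\cdots t(u_m)|\Omega\rangle$ vanishes for $m<n$. Under (I) and (II) it is not identically zero for $m=n$.*

The proof is given in Appendix B. We can now state the main result.

**Theorem 1.** *Assume (I) and (II).*

1. *The map $p\mapsto p(\hat y)|\Omega\rangle$ is an isomorphism $\mathcal A\to\mathcal H$. Every operator commuting with all $t(u)$ is a polynomial in them.*
2. *A function $\Lambda\in\mathcal E$ is an eigenvalue if and only if $E_1=\dots=E_L=0$, or equivalently if it satisfies (3.3). The dimension of its generalized eigenspace is its multiplicity as a solution of these $L$ equations.*
3. *The eigenspace of a solution $y^0$ is one-dimensional. It is spanned by the nonzero vector*
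$$|\Lambda\rangle=\det Z(\hat y)\,|\Omega\rangle,\qquad Z_{ji}(y)=\int_0^1(\partial_iE_j)\big(y^0+h(y-y^0)\big)\,dh . \tag{3.6}$$

*Proof.* Define a functional on $\mathcal A$ by $\ell(p)=\langle\Omega'|p(\hat y)|\Omega\rangle$. By Proposition 2 it vanishes on polynomials of degree less than $n$, and induces a nonzero functional on the one-dimensional part of degree $n$ of the graded ring.

Let $p\ne0$ in $\mathcal A$, and choose a representative of least degree $k$. Its leading form is nonzero in the graded ring. By Macaulay's theorem there is $p'$ of degree $n-k$ with $\ell(p'p)\ne0$. Thus the form $\ell(p'p)$ is nondegenerate, and $p(\hat y)|\Omega\rangle\neq0$.

The map in 1 is therefore injective, and it is bijective by the dimension count. So $\mathcal H$ is the regular representation of $\mathcal A$, whose commutant is $\mathcal A$. Decomposing $\mathcal A$ into local algebras gives 2.

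An eigenvector corresponds to an element $p$ with $(y_i-y_i^0)p=0$ for all $i$. Then $\ell(p'p)=p'(y^0)\ell(p)$ for all $p'$. By nondegeneracy $p$ is determined by $\ell(p)$, so the eigenspace has dimension at most one.

Finally, $E_j=\sum_iZ_{ji}(y_i-y^0_i)$, and Cramer's rule gives $(y_i-y_i^0)\det Z=0$ in $\mathcal A$. The leading form of $\det Z$ is the Jacobian of the $E_j^{\rm top}$ divided by $\prod_j(2s_j+1)$. Hence $\ell(\det Z)\ne0$. $\square$

For the homogeneous alternating chain with $s\le s'$, write $D^{(s)}$ and $D^{(s')}$ for the two functions $D_j$. The whole spectrum is then given by
$$D^{(s)}(u)=O(u^{2N}),\qquad D^{(s')}(u)=\begin{cases}O(u^{2N}),& s'-s\notin\mathbb Z,\\ O(u^{4N}),& s'-s\in\mathbb Z.\end{cases} \tag{3.7}$$

**Corollary.** *For generic $\tau,\eta,\alpha_k$ the homogeneous chain has $\prod_j(2s_j+1)$ distinct eigenvalues.*

*Proof.* By analyticity and Theorem 1, it suffices to find one diagonalizable example obeying (I) and (II). Take $\tau\in i\mathbb R$, a small $\eta>0$, and generic
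$$\alpha_1,\alpha_4\in\mathbb R,\qquad \alpha_2,\alpha_5\in\tfrac12+i\mathbb R,\qquad \alpha_3,\alpha_6\in\tfrac\tau2+\mathbb R .$$
For real $u$, the matrix $R$ is real symmetric and $K^\pm$ are constant multiples of Hermitian matrices.

Let $X$ be the unrestricted product in (2.6), and let $\Pi=\prod_{i<j\le2s}R_{ij}((j-i)\eta)$ in lexicographic order. The QYBE gives $X\Pi=\Pi X^\dagger$ and $\Pi^\dagger=\Pi$. It also allows any $R_{i,i+1}(\eta)$ to be moved to the left, so the image of $\Pi$ lies in $V_s$.

Since $R(k\eta)/\sigma(\eta)\to k+P$ as $\eta\to0$, the operator $\Pi$ is positive on $V_s$. Thus $R^{(s)}(u)$ is self-adjoint for the inner product defined by $\Pi^{-1}$. Consequently $t(u)$ is a constant multiple of a self-adjoint operator. $\square$

The conditions used in [13] are weaker than (3.2). In our variables, the Desnanot–Jacobi identity gives
$$\Lambda^{(s)}(\theta+\tfrac\eta2)\,\Lambda^{(s)}(\theta-\tfrac\eta2)-\prod_{k=1-s}^{s}\delta(\theta+k\eta)=\Lambda^{(s+\frac12)}(\theta)\,\Lambda^{(s-\frac12)}(\theta). \tag{3.8}$$
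Those conditions set the left side to zero at each site. For generic $\theta$ they have $\prod_j4s_j$ solutions, counted with multiplicity. This exceeds $\dim\mathcal H$ as soon as one spin is at least $1$.

## 4 $T$-$Q$ relations and Bethe Ansatz equations

### 4.1 Generic boundary parameters

Define
$$\begin{gathered}
2\rho=\alpha_1+\dots+\alpha_5-\alpha_6-(n+2)\eta,\qquad F(u)=\prod_{j=1}^L\prod_{k=-s_j}^{s_j}\sigma(u+k\eta\pm\theta_j),\\
\hat A(u)=\sigma(u-\rho)\,\sigma(u-\rho-\eta)\,A(u)\big|_{\alpha_6\to-\alpha_6}.
\end{gathered}\tag{4.1}$$
For $\Lambda\in\mathcal E$ and a nonzero $Q\in\Theta_n$, consider the relation
$$\sigma(u\pm\rho)\,\Lambda(u)Q(u)=\hat A(u)Q(u-\eta)+\hat A(-u)Q(u+\eta)+c\,e(u)F(u), \tag{4.2}$$
where $c$ is a constant. For spin $\frac12$ this is the relation of [18], up to the parametrization of the boundaries.

We call $Q$ *admissible* if it does not vanish on the whole of any string. Uniqueness and the converse statement need one more condition.

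**(III)** One has $k\eta\notin\Gamma$ for $1\le k\le n$, and $2\rho+k\eta\notin\Gamma$ for $-1\le k\le2n+1$. Moreover $F(\rho)\ne0$, and $\hat A(-\rho-k\eta)\ne0$ for $0\le k\le n$.

**Theorem 2.**

1. *For all $\theta_j$ and $\alpha_k$, every eigenvalue satisfies (4.2) with some $Q\neq0$.*
2. *Under (III), $Q$ is unique up to a factor, and every solution with admissible $Q$ gives an eigenvalue.*
3. *For generic $\eta,\theta_j,\alpha_k$, the admissible solutions are in bijection with the eigenvalues.*

*Proof.* Let $\Delta$ be the left side of (4.2) minus the first two terms on the right. The value of $\rho$ makes all three terms have the quasi-periodicity of $\Theta_{L+n+4}$. The function $\Delta$ is even and has at most simple poles, located in $\frac12\Gamma$. It is therefore entire.

At $u=\omega+\frac\eta2$ we have $\hat A(-u)=0$ and
$$Q(\omega-\tfrac\eta2)=e^{2\pi iqn\eta}Q(\omega+\tfrac\eta2),\qquad \sigma(\omega-z)=\varsigma\,e^{2\pi iqz}\sigma(\omega+z),$$
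where $\varsigma=-1$ for $\omega\in\Gamma$ and $\varsigma=1$ otherwise. Use the second identity for $z=\alpha_6$ and for $z=\rho+\frac\eta2$. Since $2(\alpha_6+\rho+\frac\eta2+n\eta)=\chi$, (2.11) shows that $\Delta$ vanishes at these points. Hence
$$\Delta/e\in\Theta_{L+n}\qquad\text{for all }\Lambda\in\mathcal E,\ Q\in\Theta_n. \tag{4.3}$$

*Part 1.* Let $\theta$ be generic. The equations $\Delta(x)=0$, $x\in S_j$, form a tridiagonal system for the values of $Q$ on $S_j$. Because
$$\hat A(x)\hat A(\eta-x)=\sigma(x\pm\rho)\,\sigma(x-\eta\pm\rho)\,\delta(x),$$
its determinant is a nonzero multiple of $\Lambda^{(s_j+\frac12)}(\theta_j)$.

For an eigenvalue this determinant is zero by (3.2). The strings thus impose at most $\sum_j2s_j=n$ conditions on the $(n+1)$-dimensional space $\Theta_n$. For a nonzero solution, $\Delta/e$ vanishes at all zeros of $F\in\Theta_{L+n}$, which are simple. So it is a multiple of $F$.

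For arbitrary $\theta$, every eigenvalue is a limit of eigenvalues at generic $\theta$. Normalize $Q$ to unit norm and pass to a convergent subsequence.

*Part 2.* Setting $u=\rho$ in (4.2) gives
$$c=-\frac{\hat A(-\rho)\,Q(\rho+\eta)}{e(\rho)F(\rho)} . \tag{4.4}$$
Since $\hat A(\rho+\eta)=0$, the equations at $u=\rho+k\eta$, $k=1,\dots,n$, determine $Q(\rho+2\eta),\dots,Q(\rho+(n+1)\eta)$ recursively from $Q(\rho+\eta)$. By (III) these $n+1$ values determine $Q$. This proves uniqueness.

By (4.3), relation (4.2) consists of $L+n$ bilinear equations for $(y,[Q])$. Homogenize them on $\mathbb P^L\times\mathbb P^n$. A solution with $y$ at infinity would satisfy $\sigma(u\pm\rho)YQ=cF$. Setting $u=\rho$ gives $c=0$ and then $YQ=0$, which is impossible.

The possible $y$ therefore form a compact algebraic subset of $\mathbb C^L$, which is finite. Since $Q$ is unique, every solution is isolated. As there are equally many equations and unknowns, it persists under a small change of $\theta$ and $\alpha$.

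Admissibility also persists. At generic parameters, an admissible $Q$ gives a nonzero null vector of each tridiagonal system. Thus all $E_j$ vanish, and $\Lambda$ is an eigenvalue by Theorem 1. A limit of eigenvalues is an eigenvalue, which proves the converse.

*Part 3.* Run the recursion with $t$ in place of $\Lambda$ and with $Q(\rho+\eta)=1$. Interpolation gives an operator $\mathbf Q(u)$, polynomial in the transfer matrices and meromorphic in the parameters. Its eigenvalues are the $Q$-functions.

Consider a generic point of the hyperplane $\rho+\eta=\theta_j-s_j\eta$. The first $2s_j+1$ points of the recursion then form $S_j$, where $F$ vanishes. The only vanishing denominator is $\hat A(-\theta_j-s_j\eta)$. Its zero is simple, and the corresponding numerator vanishes by (3.2).

So $\mathbf Q$ is regular there, with $\mathbf Q(\theta_j-s_j\eta)=1$. Hence $\det\mathbf Q(\theta_j-s_j\eta)$ is not identically zero, and generically every eigenvalue has an admissible $Q$. $\square$

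Write $Q(u)=\prod_{i=1}^n\sigma(u\pm\lambda_i)$. Relation (4.2) gives the Bethe Ansatz equations
$$\hat A(\lambda_i)Q(\lambda_i-\eta)+\hat A(-\lambda_i)Q(\lambda_i+\eta)+c\,e(\lambda_i)F(\lambda_i)=0,\qquad i=1,\dots,n, \tag{4.5}$$
with $c$ given by (4.4). Suppose that the points $\pm\lambda_i$ are distinct modulo $\Gamma$ and avoid the zeros of $\sigma(u\pm\rho)e(u)$. Then (4.5) says exactly that (4.2) defines a function $\Lambda\in\mathcal E$. For the alternating chain there are $n=2(s+s')N$ roots.

### 4.2 Constrained boundary parameters

Suppose that $\chi=2M^+\eta$ for some $M^+\in\{0,\dots,n-1\}$, and put $M^-=n-1-M^+$. Let $A_+=A$, and let $A_-$ be obtained from $A$ by reversing all six $\alpha_k$.

**Theorem 3.** *For all $\theta_j$, every eigenvalue satisfies at least one of the two relations*
$$\Lambda(u)Q(u)=A_\pm(u)Q(u-\eta)+A_\pm(-u)Q(u+\eta),\qquad 0\ne Q\in\Theta_{M^\pm}. \tag{4.6}$$

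For spin $\frac12$, completeness of these two relations was conjectured in [11], following [8].

*Proof.* By the limiting argument used above, we may take $\theta$ generic. Let $\Delta_\pm Q$ be the difference of the two sides of (4.6), divided by $e$. As in (4.3), $\Delta_\pm$ maps $\Theta_{M^\pm}$ into $\Theta_{M^\pm+L-1}$.

Restrict all functions to $S=\bigcup_jS_j$, which has $n+L$ points. This restriction is injective on $\Theta_m$ for $m<n+L$. The operators $\Delta_\pm$ act on $\mathbb C^S$ with $L$ singular blocks, so $\dim\ker\Delta_+\ge L$.

They are adjoint for the nondegenerate form
$$(f,f')=\sum_{x\in S}\frac{\sigma(2x)}{F'(x)}f(x)f'(x).$$
Indeed, put $w(z)=\prod_i\sigma(z\pm\xi_i)$. The weighted entry of $\Delta_+$ from $x$ to $x-\eta$, and that of $\Delta_-$ from $x-\eta$ to $x$, both equal
$$-\mathop{\rm Res}_{z=x-\eta/2}\frac{\prod_k\sigma(z+\alpha_k)}{\sigma(2z)w(z)} .$$
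The residue theorem for the odd elliptic function $\sigma(2u)ff'/F$ shows that $\Theta_{M^+}$ is orthogonal to $\Theta_{M^-+L-1}$.

Suppose that neither relation has a solution. Then $\Delta_-\Theta_{M^-}$ has dimension $M^-+1$, so its orthogonal complement has dimension $M^++L$. This complement contains $\Theta_{M^+}$ and $\ker\Delta_+$, which intersect trivially. Their sum has dimension at least $M^++1+L$, a contradiction. $\square$

### 4.3 The XXZ limit

Put $\alpha_3=\frac\tau2+\varphi_-$ and $\alpha_6=-\frac\tau2-\varphi_+$, and let $\tau\to i\infty$. After rescaling, $R^{(s)}$ and $K^\pm$ tend to the trigonometric $L$-operators and general non-diagonal $K$-matrices. The space $\Theta_m$ becomes the polynomials of degree at most $m$ in $\cos2\pi u$.

Since $\rho-\frac\tau2$ stays finite, the rescaled factor $\sigma(u\pm\rho)$ tends to a constant. The coefficient $\hat A(u)/\sigma(u\pm\rho)$ tends to a constant multiple of
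$$\frac{\sin\pi(2u+\eta)}{\sin2\pi u}\prod_{k=1,2,4,5}\sin\pi(u-\tfrac\eta2+\alpha_k)\prod_{j}\sin\pi(u+s_j\eta+\theta_j)\sin\pi(u+s_j\eta-\theta_j).$$
Thus (4.2) becomes the inhomogeneous relation of [13], whose spectral parameter is $i\pi(u-\frac\eta2)$.

Theorem 1 also holds in this limit. Choose $\Lambda_0={\rm tr}\,t/\dim\mathcal H$. Then the polynomials $E_j$, the vectors (3.5) and formula (B.6) below all converge after rescaling. The proofs of Lemma 1 and of the nonvanishing of $I_n$ apply unchanged to polynomials in $\cos2\pi u$.

In (2.1) and (I) one replaces $\Gamma$ by $\mathbb Z$. Condition (II) becomes $\alpha_1+\xi_i,\ \alpha_2+\xi_i\notin\mathbb Z$ and
$$\alpha_1+\alpha_2+\varphi_--\varphi_+\pm(\alpha_4+\alpha_5)+(2m+1-n)\eta\notin2\mathbb Z,\qquad 0\le m<n .$$

## 5 Conclusions

For any sequence of spins and under conditions (I) and (II), the equations (3.4) give exactly the spectrum of the open XYZ chain, with multiplicities, and (3.6) gives all eigenvectors. For the homogeneous alternating chain the equations reduce to (3.7). Every eigenvalue is also described by the $T$-$Q$ relation (4.2).

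Two points are left open. We have not shown that (I) and (II) are necessary. We have also not excluded that, at the homogeneous point, some eigenvalue has a non-admissible $Q$. Theorem 1 decides whether any such solution of (4.2) is physical.

## Appendix A: Baxter's vectors

The vector $v(x)$ is even in $x$ and never zero, and $\tilde v(x)v(x)=0$. It satisfies $v(x+1)=-\sigma^zv(x)$ and $v(x+\tau)=e^{-i\pi(x+\tau/2)}\sigma^xv(x)$. The product formulas for theta functions and Jacobi's identity [25] read
$$\tilde v(x+u)\,g_a\,v(x-u)=\vartheta_a(x)\vartheta_a(u),\qquad \sum_a\epsilon_a\prod_{k=1}^4\vartheta_a(z_k)=2\prod_{k=1}^4\sigma(z-z_k), \tag{A.1}$$
where $2z=\sum_kz_k$. Applied to (2.4), they give
$$\begin{gathered}
\tilde v(x-u)\,K(u|\alpha_4,\alpha_5,\alpha_6)\,v(x+u)=\sigma(2u)\,\kappa(x),\\
\kappa(x)=\sigma\Big(\frac{\beta+x}2\Big)\prod_{k=4}^6\sigma\Big(\frac{\beta-2\alpha_k-x}2\Big),\qquad\beta=\alpha_4+\alpha_5+\alpha_6 .
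\end{gathered}\tag{A.2}$$

The same formula for the other boundary shows that $K(\lambda)v(x_0-\lambda)$ is proportional to $v(x_0+\lambda)$. In fact
$$K(\lambda|\alpha_1,\alpha_2,\alpha_3)\,v(x_0-\lambda)=\prod_{k=1}^3\sigma(\alpha_k-\lambda)\;v(x_0+\lambda). \tag{A.3}$$
To see this, note that by (2.5) the scalar factor is entire, has the quasi-periodicity of the stated product, and has one zero from each pair $\pm\alpha_k$. For generic $\alpha_k$ this fixes its zeros, and $K(0)$ fixes the constant.

Baxter's pair-propagation relation [1] takes the form
$$R(x-y-\eta)\,v(x)\otimes v(y)=\sigma(x-y)\,v(x-\eta)\otimes v(y+\eta). \tag{A.4}$$
Indeed, by (A.1) the left side is annihilated by $\tilde v(x-\eta)$ in the first space and by $\tilde v(y+\eta)$ in the second. The scalar is fixed by its quasi-periodicity and by $R(0)$.

The same relation holds for the row vectors $\tilde v=(g_3v)^t$, because $R$ is symmetric and commutes with $g_3\otimes g_3$. Crossing and evenness turn (A.4) into
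$$\tilde v(y)_2\,R_{12}(x-y)\,v(x)_1=\sigma(x-y)\,v(x+\eta)_1\,\tilde v(y-\eta)_2 . \tag{A.5}$$

## Appendix B: Proof of Proposition 2

By (2.9) it suffices to treat the spin-$\frac12$ chain, with arbitrary $\xi_i$. Put $\lambda=u-\frac\eta2$ and $x_{n,k}=x_0+(2k-n)\eta$. Write $\bar t={\rm tr}_0K_0^+U_n$, where $U_n$ is the double-row monodromy matrix. We use the gauge vectors of the generalized algebraic Bethe Ansatz [10], but only to define a filtration.

**Step 1: the filtration.** Consider paths of $n$ steps $\pm\eta$ starting at $x_0$. If step $i$ goes down from height $x$, place $v(x+\xi_i)$ at site $i$. If it goes up, place an arbitrary vector there. Let $\mathcal F^n_k$ be the span of these products over all paths with at most $k$ up steps. Then
$$\mathcal F^{n+1}_{k+1}=\mathcal F^n_k\otimes\mathbb C^2+\mathcal F^n_{k+1}\otimes v(x_{n,k+1}+\xi_{n+1}). \tag{B.1}$$
The space $\mathcal F^n_0$ is spanned by $|\Omega\rangle$. The covector $\langle\Omega'|$ annihilates $\mathcal F^n_{n-1}$, as one sees at the first down step of a path.

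Two consecutive steps from height $x$, with $0$, $1$ or $2$ up steps, span respectively

- the line through $v(x+\xi_i)\otimes v(x-\eta+\xi_{i+1})$,
- the kernel of $\tilde v(x+\xi_i)\otimes\tilde v(x+\eta+\xi_{i+1})$,
- the whole two-site space.

By (A.4) and its row version, $PR(\xi_i-\xi_{i+1})$ therefore maps the filtration into the one with $\xi_i$ and $\xi_{i+1}$ exchanged. By (A.3), $K(\lambda)$ at the first site maps the filtration with $\xi_1=-\lambda$ into that with $\xi_1=\lambda$.

Regard the auxiliary space as site $n+1$. Then $U_n$ is a product of such maps, and takes the filtration with $\xi_{n+1}=-\lambda$ into that with $\xi_{n+1}=\lambda$. By (B.1) there are maps $B_n(u):\mathcal F^n_k/\mathcal F^n_{k-1}\to\mathcal F^n_{k+1}/\mathcal F^n_k$ such that
$$U_n(\psi\otimes\zeta)\equiv\big(\tilde v(x_{n,k}-\lambda)\zeta\big)\;B_n(u)\psi\otimes v(x_{n,k+1}+\lambda)\pmod{\mathcal F^n_k\otimes\mathbb C^2} \tag{B.2}$$
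for $\psi\in\mathcal F^n_k$ and $\zeta\in\mathbb C^2$.

Thus $\bar t(u)$ raises $k$ by at most one, which proves the first assertion of Proposition 2. By (A.2) it induces $\sigma(2u+\eta)\kappa(x_{n,k}+\eta)B_n(u)$ on the quotients. Hence
$$\langle\Omega'|\bar t(u_n)\cdots\bar t(u_1)|\Omega\rangle=J_n\prod_{i=1}^ne(u_i)\prod_{m=0}^{n-1}\kappa(x_{n,m}+\eta),\qquad J_n=\frac{\langle\Omega'|B_n(u_n)\cdots B_n(u_1)|\Omega\rangle}{\prod_i\sigma(2u_i-\eta)} . \tag{B.3}$$

**Step 2: a recursion.** Take $u_1=\frac\eta2-\xi_n$, so that $\lambda=-\xi_n$, and put $x=x_{n-1,0}$. The rightmost $R$-matrix becomes $\sigma(\eta)P$ and moves $v(x+\xi_n)$ into the auxiliary space. By (A.3) and (A.4), $U_{n-1}$ turns this vector into $v(x-\xi_n)$ and leaves the first $n-1$ factors of $|\Omega\rangle$ unchanged. The accumulated scalar is
$$C_n=\sigma(\eta)\prod_{k=1}^3\sigma(\alpha_k+\xi_n)\prod_{j<n}\sigma(\eta-\xi_n\pm\xi_j).$$
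Now contract site $n$ with $\tilde v(x+\xi_n)$ and take the auxiliary trace. By (A.5) and (A.2), the total factor is $C_n\,e(u_1)\,\kappa(x)$.

For the remaining transfer matrices, apply (B.2) to the first $n-1$ sites. On $(\mathcal F^{n-1}_k/\mathcal F^{n-1}_{k-1})\otimes\mathbb C^2$, the operator $\bar t(u)$ acts as $B_{n-1}(u)\otimes\Xi_k$. With $x=x_{n-1,k}$,
$$\Xi_k={\rm tr}_0\big[K_0^+R_{0n}(\lambda-\xi_n)\,v(x+2\eta+\lambda)_0\,\tilde v(x-\lambda)_0\,R_{0n}(\lambda+\xi_n)\big].$$
Using (A.5), the row version of (A.4), and (A.2), in this order, we find
$$\tilde v(x+2\eta+\xi_n)\,\Xi_k=\sigma(\lambda-\xi_n)\,\sigma(\lambda+\xi_n+\eta)\,\sigma(2u+\eta)\,\kappa(x+2\eta)\;\tilde v(x+\xi_n).$$
These relations carry the last factor of $\langle\Omega'|$ down to the covector $\tilde v(x_{n-1,0}+\xi_n)$ used above. Comparison with (B.3) gives
$$J_n(\tfrac\eta2-\xi_n,u_2,\dots,u_n)=C_n\prod_{i=2}^n\sigma\big(u_i\pm(\xi_n+\tfrac\eta2)\big)\,J_{n-1}(u_2,\dots,u_n),\qquad J_0=1 .$$
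The function $J_n$ is symmetric, because the transfer matrices commute. Iterating, we obtain at $u_i=\frac\eta2-\xi_i$
$$J_n=\pm\,\sigma(\eta)^n\prod_{i=1}^n\prod_{k=1}^3\sigma(\alpha_k+\xi_i)\prod_{i<j}\sigma\big(\eta\pm(\xi_i-\xi_j)\big)\,\sigma(\xi_i+\xi_j-\eta)\,\sigma(\xi_i+\xi_j). \tag{B.4}$$

**Step 3: a determinant.** Let $\xi$ be generic. By (2.12) and Step 1, $J_n$ is a symmetric function lying in $\Theta_{n-1}$ in each variable. By (2.10) it vanishes when $(u_1,u_2)=(\xi_j+\frac\eta2,\xi_j-\frac\eta2)$.

Such functions are the linear functionals on forms of degree $n$ that annihilate the ideal generated by the $Y(\xi_j+\frac\eta2)Y(\xi_j-\frac\eta2)$. By Lemma 1 and Macaulay's theorem, they form a one-dimensional space.

We construct a generator. Put $w(u)=\prod_i\sigma(u\pm\xi_i)$ and define $\mathcal C:\Theta_n\to\Theta_{2n-2}$ by
$$(\mathcal Cf)(u)=\frac{f(u+\frac\eta2)\,w(u-\frac\eta2)-f(u-\frac\eta2)\,w(u+\frac\eta2)}{\sigma(2u)} .$$
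Complete $w$ to a basis $w,f_1,\dots,f_n$ of $\Theta_n$ that has determinant one in a fixed basis, and set
$$I_n=\frac{\det\big[(\mathcal Cf_j)(u_i)\big]}{\mathcal V(u)},\qquad \mathcal V(u)=\prod_{i<j}\sigma(u_i\pm u_j). \tag{B.5}$$
This is independent of the choice of the $f_j$, and is holomorphic in $\xi$ everywhere. It is symmetric and lies in $\Theta_{n-1}$ in each $u_i$. It also has the required zeros, since the rows at $\xi_k+\frac\eta2$ and $\xi_k-\frac\eta2$ are both proportional to $(f_j(\xi_k))_j$.

At $u_i=\frac\eta2-\xi_i$, row $i$ is $f_j(\xi_i)\,w(\xi_i-\eta)/\sigma(2\xi_i-\eta)$. The Vandermonde formula for $\Theta_n$ gives $\det[f_j(\xi_i)]={\rm const}\cdot\mathcal V(\xi)$. Thus $I_n$ at this point is a constant multiple of (B.4) without the factors $\sigma(\alpha_k+\xi_i)$. Consequently
$$\langle\Omega'|\bar t(u_n)\cdots\bar t(u_1)|\Omega\rangle=\gamma\,\prod_{m=0}^{n-1}\kappa(x_{n,m}+\eta)\prod_{i=1}^n\Big[e(u_i)\prod_{k=1}^3\sigma(\alpha_k+\xi_i)\Big]\;I_n , \tag{B.6}$$
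where $\gamma\neq0$ does not depend on $u$, $\xi$ or $\alpha$. By continuity (B.6) holds for all $\xi$.

**Step 4: nonvanishing.** Condition (II) says that the factors $\kappa$ and $\sigma(\alpha_k+\xi_i)$ in (B.6) are nonzero. The function $I_n$ is not identically zero as soon as $\ker\mathcal C=\mathbb Cw$.

If $\mathcal Cf=0$, the elliptic function $f/w$ has period $\eta$. Were it nonconstant, its poles would contain a whole $\eta$-orbit among the points $\pm\xi_i$ modulo $\Gamma$. These points are the midpoints of consecutive points of the strings.

Take a maximal string adjacent to this orbit, and let $x$ be its highest point. Then $x+\frac\eta2$ lies in the orbit, so some string contains both $x$ and $x+\eta$. By (I) that string lies inside the maximal one. But $x+\eta$ is outside the maximal string by (2.1). This contradiction shows that $f/w$ is constant, and completes the proof. $\square$

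## References

[1] R. J. Baxter, Ann. Phys. 76 (1973) 1 and 25.

[2] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. 5 (1981) 393.

[3] E. K. Sklyanin, Funct. Anal. Appl. 16 (1982) 263; 17 (1983) 273.

[4] T. Takebe, J. Phys. A 28 (1995) 6675.

[5] H. J. de Vega and F. Woynarovich, J. Phys. A 25 (1992) 4499.

[6] E. K. Sklyanin, J. Phys. A 21 (1988) 2375.

[7] T. Inami and H. Konno, J. Phys. A 27 (1994) L913.

[8] R. I. Nepomechie, arXiv:hep-th/0304092; R. I. Nepomechie and F. Ravanini, arXiv:hep-th/0307095.

[9] L. Frappat, R. I. Nepomechie and E. Ragoucy, arXiv:0707.0653.

[10] H. Fan, B.-Y. Hou, K.-J. Shi and Z.-X. Yang, Nucl. Phys. B 478 (1996) 723.

[11] W.-L. Yang and Y.-Z. Zhang, arXiv:hep-th/0512154.

[12] J. Cao, W.-L. Yang, K. Shi and Y. Wang, arXiv:1307.2023.

[13] J. Cao, W.-L. Yang, K. Shi and Y. Wang, arXiv:1409.3646.

[14] N. Kitanine, J.-M. Maillet and G. Niccoli, arXiv:1401.4901.

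[15] S. Faldella and G. Niccoli, J. Phys. A 47 (2014) 115202.

[16] G. Niccoli and V. Terras, arXiv:2402.04112.

[17] L. Yang, X. Zhang, J. Cao, W.-L. Yang, K. Shi and Y. Wang, arXiv:1508.04997.

[18] Y. Qiao, P. Sun, X. Xu, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, arXiv:2612.30699.

[19] Y. Jiang, Y.-C. Liu, Y. Miao and Z.-X. Tan, arXiv:2612.10846; *Polynomial Q-System for the Periodic XYZ Spin Chain of Any Length*, arXiv:2612.24459.

[20] G. Niccoli and V. Terras, arXiv:1411.6488.

[21] J.-M. Maillet and G. Niccoli, J. Math. Phys. 59 (2018) 091417.

[22] E. Mukhin, V. Tarasov and A. Varchenko, Commun. Math. Phys. 288 (2009) 1.

[23] O. Tsuchiya, J. Math. Phys. 39 (1998) 5946; G. Filali, J. Geom. Phys. 61 (2011) 1789.

[24] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978, Chapter 5.

[25] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, Cambridge, 1927, Chapter 21; S. Kharchev and A. Zabrodin, J. Geom. Phys. 94 (2015) 19.
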